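# Selfadjoint extensions of semigroups of partial isometries beyond uniform finite multiplicity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bernik, Marcoux, Popov and Radjavi proved that a semigroup of partial isometries generates a selfadjoint semigroup of partial isometries if its final projections generate an abelian von Neumann algebra of uniform finite multiplicity. We extend this to a necessary and sufficient condition that assumes neither commutativity, finite multiplicity nor separability. We determine exactly which abelian algebras force the conclusion. We also prove the conclusion for every reductive semigroup of partial isometries that generates a finite von Neumann algebra.

## 1. Introduction

Let $H$ be a complex Hilbert space of any dimension. All von Neumann algebras contain the identity. For a partial isometry $T$, put $P_T=T^*T$ and $Q_T=TT^*$. Throughout, $\mathcal S$ is a semigroup of partial isometries on $H$, and we may assume $1\in\mathcal S$. Put
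$$M_{\mathcal S}=W^*(Q_T:T\in\mathcal S),\qquad L_{\mathcal S}=W^*(P_T:T\in\mathcal S).$$
Following Exel [2], we call $\mathcal S$ *tame* if the semigroup $\langle\mathcal S\cup\mathcal S^*\rangle$ consists of partial isometries. We call $\mathcal S$ *reductive* if every closed $\mathcal S$-invariant subspace is also $\mathcal S^*$-invariant. Irreducible semigroups are reductive, as are semigroups whose weakly closed linear span is selfadjoint.

### Previous results

The main theorem of Bernik, Marcoux, Popov and Radjavi is the following.

**Theorem** [1, Theorem 3.14]. *If $H$ is separable and $M_{\mathcal S}$ is abelian of uniform finite multiplicity, then $\mathcal S$ is tame.*

They also prove tameness when the sets of initial and final projections coincide [1, Theorem 2.6], and when $\mathcal S$ is irreducible and the union of these sets has a minimal nonzero element [1, Theorem 2.11]. They give non-tame examples of non-uniform and of infinite multiplicity. Earlier, Popov and Radjavi [7, Corollary 3.12] proved that an irreducible $\mathcal S$ containing a nonzero compact operator is tame. I know of no later improvement of these criteria.

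### New results

For commuting von Neumann algebras $M,L$ on $H$, let
$$\mathcal N(M,L)=\{T\text{ a partial isometry}: TMT^*\subseteq M,\ T^*LT\subseteq L\}.$$
The pair $(M,L)$ is *adapted* to $\mathcal S$ if $\mathcal S\subseteq\mathcal N(M,L)$. The pairs $(M_{\mathcal S},L_{\mathcal S})$ and $(M_{\mathcal S},M_{\mathcal S}')$ are always adapted (Lemma 2.1).

Suppose $D=M\vee L$ is of type I. Let $H_0$ be the range of an abelian projection of $D'$ with central support $1$. Thus $H_0$ carries the faithful multiplicity-free representation of $D$. We call $(M,L)$ *bifinite* if $D$ is of type I and both $M$ and $L$ have finite commutants **on $H_0$**.

In that case $M$ and $L$ are themselves finite. Their Murray–von Neumann coupling functions on $H_0$,
$$\delta_M=\dim_MH_0,\qquad \delta_L=\dim_LH_0,$$
will be called the *reduced multiplicities* of the pair. They are affiliated with the centres of $M$ and $L$, so they act on $H$. They do not depend on the multiplicity of $D$ on $H$.

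**Theorem A.** *Let $(M,L)$ be a bifinite pair adapted to $\mathcal S$.*

1. *For $t>0$, the range of $1_{[0,t]}(\delta_M)$ is $\mathcal S$-invariant and the range of $1_{[0,t]}(\delta_L)$ is $\mathcal S^*$-invariant.*
2. *If $\mathcal S$ commutes with these spectral projections, then $\mathcal S$ is tame, and all initial and final projections of $\langle\mathcal S\cup\mathcal S^*\rangle$ lie in $M\cap L$. This applies whenever $\delta_M,\delta_L$ are constant, and whenever $\mathcal S$ is reductive.*

*Conversely, every tame semigroup has an adapted bifinite pair with constant reduced multiplicities.*

**Corollary B.** *Each of the following conditions implies that $\mathcal S$ is tame.*

- (a) *$M_{\mathcal S}$ and $M_{\mathcal S}'$ are finite, and either their coupling function is constant or $\mathcal S$ is reductive.*
- (b) *$\mathcal S$ is irreducible, and neither $M_{\mathcal S}$ nor $M_{\mathcal S}'$ is properly infinite.*
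- (c) *$M_{\mathcal S}$ is abelian, and $M_{\mathcal S}'\cap R$ is of type $\mathrm I_n$, $n<\infty$, for some von Neumann algebra $R\supseteq\mathcal S$.*
- (d) *$M_{\mathcal S}\vee L_{\mathcal S}$ is abelian and, in its representation as a maximal abelian algebra, $M_{\mathcal S}$ and $L_{\mathcal S}$ each have uniform finite multiplicity.*

The main theorem of [1] is contained in (a), where commutativity of $M_{\mathcal S}$ is now a conclusion rather than a hypothesis. It is also contained in the case $R=B(H)$ of (c). Conditions (c) and (d) allow infinite multiplicity on $H$, and (d) contains [1, Theorem 2.6].

The next theorem gives the optimal hypothesis on an abelian $M_{\mathcal S}$ alone.

**Theorem C.** *For an abelian von Neumann algebra $A$ on $H$, the following are equivalent.*

1. *Every semigroup of partial isometries with $M_{\mathcal S}=A$ is tame.*
2. *$A=\bigoplus_{n<\infty}Az_n$, where $Az_n$ is zero or has uniform multiplicity $n$, and for $m\ne n$ the algebras $Az_m$ and $Az_n$ have no $*$-isomorphic nonzero direct summands.*

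*For separable $H$, condition 2 says that the atomic part and the diffuse part of $A$ are each zero or of uniform finite multiplicity. The two multiplicities may differ.*

The last theorem treats further cases of infinite multiplicity. Its parts (a) and (b) assume nothing about the algebra $M_{\mathcal S}$.

**Theorem D.** *Let $\mathcal S$ be reductive and $R=W^*(\mathcal S)$. Then $\mathcal S$ is tame in each of the following cases.*

- (a) *$R$ is finite or, more generally, the projections $Q_T$, $T\in\mathcal S$, that are finite in $R$ have supremum $1$.*
- (b) *$R$ is a factor and $Q_T$ is finite in $R$ for some nonzero $T\in\mathcal S$.*
- (c) *$M_{\mathcal S}$ and $M_{\mathcal S}'\cap R$ are finite, and there is a faithful normal conditional expectation $R\to M_{\mathcal S}$.*

The case $R=B(H)$ of (b) is the Popov–Radjavi theorem. Section 6 gives examples that limit further weakening of the hypotheses.

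The proofs treat the elements of $\mathcal S$ as one-sided normalizers. Theorem A is analogous to the fact that one-sided unitary normalizers of a finite index subfactor are two-sided; see [8]. The splitting into reversible and pure parts in Section 5 is modelled on the strictly one-sided normalizers of Fang, Smith, White and Wiggins [3, §5].

## 2. Preliminaries

We write $[X]$ for the closed span of $X$, $Z(M)$ for the centre of $M$, and $z(p)$ for the central support of a projection $p$. We use the following standard facts [5, Chapters 6–8].

- **(F1)** If $p$ is abelian and $z(p)\le z(q)$, then $p\precsim q$.
- **(F2)** Countably decomposable, properly infinite projections with the same central support are equivalent.
- **(F3)** In a finite algebra with centre-valued trace $\Phi$, we have $p\precsim q$ if and only if $\Phi(p)\le\Phi(q)$.
- **(F4)** On a von Neumann algebra with a separating vector, every normal positive functional is a vector functional.

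We also use the lemma of Halmos and Wallen [4]: a product $VW$ of partial isometries is a partial isometry if and only if $P_V$ commutes with $Q_W$.

**Lemma 2.1.**

1. *For commuting $M,L$, the set $\mathcal N(M,L)$ is a semigroup, and its adjoint is $\mathcal N(L,M)$. If $T\in\mathcal N(M,L)$, then $Q_T\in M$ and $P_T\in L$. The maps $\alpha_T(x)=TxT^*$ and $\beta_T(l)=T^*lT$ are normal, possibly non-unital, $*$-endomorphisms of $M$ and $L$, and*
$$Tx=\alpha_T(x)T,\qquad lT=T\beta_T(l)\qquad(x\in M,\ l\in L).\tag{1}$$
2. *The algebras $M_{\mathcal S},L_{\mathcal S}$ commute and form an adapted pair.*
3. *If $(M,L)$ is adapted and $R\supseteq\mathcal S$ is a von Neumann algebra, then $(M,M'\cap R)$ and $(L'\cap R,L)$ are adapted.*

*Proof.* 1. We have $Q_T=T1T^*\in M$ and $P_T=T^*1T\in L$. The Halmos–Wallen lemma now gives the semigroup property. Multiplicativity and (1) follow because $P_T$ commutes with $M$ and $Q_T$ commutes with $L$.

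2\. The algebras commute by the Halmos–Wallen lemma. Hence $x\mapsto TxT^*$ is a normal $*$-homomorphism on $M_{\mathcal S}$. It sends $Q_V$ to $Q_{TV}$, so it maps $M_{\mathcal S}$ into itself. The argument for $L_{\mathcal S}$ is symmetric.

3\. For $x\in M$, $a\in M'\cap R$ and $T\in\mathcal S$, (1) and its adjoint give
$$xT^*aT=T^*\alpha_T(x)aT=T^*a\,\alpha_T(x)T=T^*aTx.$$
So $T^*aT\in M'\cap R$. The other assertion is symmetric. ∎

If $\mathcal S$ is tame and $\mathcal T=\langle\mathcal S\cup\mathcal S^*\rangle$, then $M_{\mathcal T}=L_{\mathcal T}$, and this algebra is abelian by part 2. The pair $(M_{\mathcal T},M_{\mathcal T})$ is adapted to $\mathcal S$ and bifinite, with reduced multiplicities $1$. This proves the converse assertion of Theorem A. It also shows that all initial and final projections of a tame semigroup commute.

### Centre-valued dimension

Let $M$ be finite, with centre-valued trace $\tau$. An *$M$-module* is a Hilbert space $K$ with a unital normal representation of $M$. For $\xi\in K$, let $s(\xi)$ be the smallest projection of $M$ fixing $\xi$. Decompose $K=\bigoplus_i[M\xi_i]$ and put
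$$\dim_MK=\sum_i\tau(s(\xi_i)).$$
This is a $[0,\infty]$-valued function over the centre of $M$. The following properties are standard; see [9, §V.3] and [6, §§1.1, 9.1].

- **(D1)** The dimension depends only on the isomorphism class of $K$. It is additive, is continuous along increasing nets of submodules, and is zero only for $K=0$. For central projections $y$, $\dim_M(yK)=y\dim_MK$.
- **(D2)** If $M$ acts faithfully with finite commutant, then $\dim_MK$ is the coupling function. It is finite and strictly positive almost everywhere, and $\dim_{M'}K=(\dim_MK)^{-1}$. For abelian $M$ it is the multiplicity function.

Property (D1) reduces to its scalar version. Indeed, if $\rho$ is a normal tracial state with support $z$, then $\rho(\dim_MK)$ is the usual von Neumann dimension of $zK$ over $(Mz,\rho)$.

If $K$ is generated by an arbitrary family of vectors $(\eta_i)$, then
$$\dim_MK\le\sum_i\tau(s(\eta_i)).\tag{2}$$
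To see this, well-order the family. Let $\eta_i'$ be the component of $\eta_i$ orthogonal to the submodule generated by the earlier vectors. Then $K=\bigoplus_i[M\eta_i']$ and $s(\eta_i')\le s(\eta_i)$.

Finally, every $*$-endomorphism $\alpha$ of $M$ satisfies
$$\tau\circ\alpha=\tau\circ\alpha\circ\tau.\tag{3}$$
This holds because $\tau\circ\alpha$ is constant on unitary orbits, and by Dixmier's approximation theorem $\tau(x)$ lies in the norm-closed convex hull of the unitary orbit of $x$.

## 3. Proofs of Theorem A and Corollary B

**Proposition 3.1.** *Let $(M,L)$ be bifinite, $T\in\mathcal N(M,L)$ and $y_t=1_{[0,t]}(\delta_M)$. Then $T$ leaves each $y_tH$ invariant. If $T$ commutes with every $y_t$, then $P_T,Q_T\in Z(M)$.*

*Proof.* Write $P,Q,\alpha,\beta,\delta$ for $P_T,Q_T,\alpha_T,\beta_T,\delta_M$, and let $D=M\vee L$. Since $P\in L$, the space $PH_0$ is an $M$-submodule of $H_0$. Put $d=\dim_M(PH_0)\le\delta$.

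Fix $t$, put $y=y_t$, and let $w$ be the central support of $\alpha(y)$ in $M$. This is also its central support in $D$, since $[D\alpha(y)H]=[M\alpha(y)H]$. The key inequality is
$$w\delta\le\tau(\alpha(yd)).\tag{4}$$
Note that $yd$ is bounded by $t$.

*Proof of (4).* For a nonempty finite set $F$ of unitaries of $D'$, let $D$ act diagonally on $H^F$. Define
$$X_F:yPH_0\to H^F,\qquad X_F\xi=(Tu\xi)_{u\in F}.$$
The space $yPH_0$ is invariant under $M$ and under $\beta(L)\subseteq PLP$. By (1),
$$X_Fx=\alpha(x)X_F,\qquad lX_F=X_F\beta(l)\qquad(x\in M,\ l\in L).$$
Let $K_F$ be the closed $M$-submodule generated by the range of $X_F$. The second relation shows that $K_F$ is invariant under $L$, hence under $D$.

Decompose $yPH_0=\bigoplus_i[M\xi_i]$. By the first relation, the vectors $X_F\xi_i$ generate $K_F$ over $M$, and $s(X_F\xi_i)\le\alpha(s(\xi_i))$. By (2), (3) and normality,
$$\dim_MK_F\le\sum_i\tau\big(\alpha(s(\xi_i))\big)=\tau(\alpha(yd)).$$

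Let $w_F$ be the smallest central projection of $D$ acting as the identity on $K_F$. In the commutant of $D$ on $H^F$, the projection onto a copy of $w_FH_0$ in one coordinate is abelian. It has the same central support as the projection onto $K_F$. By (F1), $w_FH_0$ embeds in $K_F$ as a $D$-module. Therefore
$$\dim_M(w_FH_0)\le\tau(\alpha(yd)).$$

The projections $w_F$ increase with $F$. Their supremum is the smallest central projection of $D$ acting as the identity on all the spaces $TuyPH_0=TyuH_0$, for $u$ unitary in $D'$. Since $[D'H_0]=H$, these spaces have closed span $TyH=\alpha(y)H$. Thus $w_F\uparrow w$, and (4) follows from (D1).

*Invariance.* By (4), $w\delta\le t$, so $w\le y$. Hence $TyH\subseteq wH\subseteq yH$.

*The commuting case.* Suppose $T$ commutes with every $y_t$. Then $\alpha(y)=yQ$, $\alpha(y\delta)=y\delta Q$ and $w=y\,z(Q)$. So (4) gives
$$y\delta\,z(Q)\le\tau(\alpha(yd))\le\tau(\alpha(y\delta))=y\delta\,\tau(Q)\le y\delta\,z(Q).$$
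Equality holds throughout. As $\delta>0$ and $y_t\uparrow1$, the last equality gives $\tau(Q)=z(Q)$. By faithfulness of $\tau$, $Q=z(Q)$.

The second equality gives $\alpha(y_t(\delta-d))=0$, that is, $y_t(\delta-d)P=0$ for all $t$. Let $r\in Z(M)$ be the support of
$$\delta-d=\dim_M((1-P)H_0).$$
Then $rP=0$. By (D1), $(1-r)(1-P)H_0=0$, and so $(1-r)(1-P)=0$ because $D$ acts faithfully on $H_0$. Hence $P=1-r\in Z(M)$. ∎

**Proof of Theorem A.** Part 1 is Proposition 3.1, applied to $T\in\mathcal N(M,L)$ and to $T^*\in\mathcal N(L,M)$. It shows that a reductive $\mathcal S$ satisfies the hypothesis of part 2.

For part 2, let $\mathcal G$ consist of the elements of $\mathcal N(M,L)$ that commute with the spectral projections of both $\delta_M$ and $\delta_L$. It is a semigroup containing $\mathcal S$ and all projections of the abelian algebra $C=M\cap L$. Proposition 3.1, applied to $T$ and $T^*$, gives $P_T,Q_T\in C$ for all $T\in\mathcal G$.

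Thus, for $T\in\mathcal S$ and a projection $p\in C$, both $TpT^*=Q_{Tp}$ and $T^*pT=P_{pT}$ are projections in $C$. By induction on length, $WW^*$ is a projection in $C$ for every word $W$ in $\mathcal S\cup\mathcal S^*$. The converse was proved after Lemma 2.1. ∎

**Proof of Corollary B.** Write $M=M_{\mathcal S}$.

(a) The pair $(M,M')$ is adapted. The algebra $M\vee M'$ has abelian commutant $Z(M)$, so it is of type I and $H_0=H$. Apply (D2) and Theorem A.

(b) Let $y\ne0$ be the largest central projection with $My$ finite. For $T\in\mathcal S$, the map $x\mapsto y\alpha_T(x)$ is a $*$-homomorphism from $M(1-y)$, which is zero or properly infinite, into a finite algebra. It therefore vanishes, so $yT(1-y)=0$. Irreducibility gives $y=1$. The same argument for $\mathcal S^*\subseteq\mathcal N(M',M)$ shows that $M'$ is finite. Now apply (a).

(c) Put $N=M'\cap R$. Two applications of Lemma 2.1(3) show that $(N'\cap R,N)$ is adapted. Since $M\subseteq N$, we have $N'\cap R=Z(N)$. As $N\cong Z(N)\otimes M_n(\mathbb C)$, the pair is bifinite with reduced multiplicities $n$ and $1/n$.

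(d) The hypothesis says that $(M_{\mathcal S},L_{\mathcal S})$ is bifinite with constant reduced multiplicities. ∎

## 4. Proof of Theorem C

**Lemma 4.1.** *Let $F$ be a finite von Neumann algebra with centre-valued trace $\Phi$, and let $C$ be a von Neumann algebra with $Z(F)\subseteq C\subseteq F$. Suppose*
$$\lambda:=\inf\{\|\Phi(p)\|:p\in C\text{ a nonzero projection}\}>0.$$
*Then $pCp=Z(F)p$ for some nonzero projection $p\in C$.*

*Proof.* Take central supports in $F$. Cutting by central projections shows that $\Phi(f)\ge\lambda z(f)$ for every projection $f\in C$. Choose $p\ne0$ with $\|\Phi(p)\|<2\lambda$. If $f\le p$ is a projection in $C$, then
$$\Phi(p)\ge\lambda\big(z(f)+z(p-f)\big).$$
So $z(f)$ and $z(p-f)$ are orthogonal, and $f=z(f)p$. ∎

We also need the following observation.

$(*)$ *A projection $p$ in a von Neumann algebra that commutes with all its unitary conjugates is central.*

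Indeed, for selfadjoint $h$, differentiating $[p,e^{ith}pe^{-ith}]=0$ at $t=0$ gives $ph(1-p)+(1-p)hp=0$. Hence $ph=hp$.

**Proof that 2 implies 1.** Let $M_{\mathcal S}=A$. The pair $(A,A')$ is adapted and bifinite, with reduced multiplicities $\sum nz_n$ and $\sum n^{-1}z_n$. By Theorem A, it suffices to show that $V=z_mTz_n$ is zero whenever $T\in\mathcal S$ and $m\ne n$.

Suppose $V\ne0$. We have $V\in\mathcal N(A,A')$. On $Q_VH$ consider
$$B=VAV^*\subseteq C=AQ_V,$$
and let $F$ be the commutant of $B$ on this space. Then $Z(F)=B\subseteq C\subseteq F$. Via $V$, the algebra $F$ is isomorphic to $P_VA'P_V$, a corner of the type $\mathrm I_n$ algebra $A'z_n$. So Lemma 4.1 applies, with $\lambda\ge1/n$. It gives a nonzero projection $p\in A$ with $p\le Q_V$ and $Ap=Bp$.

Now $Ap$ is a direct summand of $Az_m$. It is also the image of $Az_n$ under the normal $*$-homomorphism $a\mapsto VaV^*p$, so it is isomorphic to a direct summand of $Az_n$. This contradicts 2.

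**Proof that 1 implies 2.** Take $\mathcal S=\mathcal N(A,A')$. It contains all projections of $A$, so $M_{\mathcal S}=A$ and $\mathcal S$ is tame. It also contains all co-isometries in $A'$. For $T\in\mathcal S$ and a unitary $u\in A'$, the projections $P_T$ and $P_{Tu}=u^*P_Tu$ commute. By $(*)$,
$$P_T\in Z(A')=A\qquad(T\in\mathcal S).\tag{5}$$
If $T\in A'$ is a co-isometry, (5) gives $1-P_T=T(1-P_T)T^*=0$. So $A'$ is finite, and $A=\bigoplus_{n<\infty}Az_n$.

Suppose $Ae\cong Af$ for nonzero projections $e\le z_n$ and $f\le z_m$ of $A$, with $m<n$. By multiplicity theory we may write
$$eH=K\otimes\mathbb C^n,\qquad fH=K\otimes\mathbb C^m,$$
with $Ae$ and $Af$ amplifications of the same maximal abelian algebra on $K$. Let $v:\mathbb C^n\to\mathbb C^m$ be a co-isometry. Let $T$ equal $1\otimes v$ on $eH$ and zero on $(1-e)H$. Then $T\in\mathcal S$, but $P_T=1\otimes v^*v\notin A$. This contradicts (5).

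Finally, any two atoms give isomorphic summands, and any two nonzero diffuse abelian von Neumann algebras on separable spaces are isomorphic. Isomorphisms preserve atomic and diffuse parts. This gives the stated form of 2 for separable $H$. ∎

## 5. Proof of Theorem D

A projection of a von Neumann algebra $R$ is *cyclic* if its range is $[R'\eta]$ for some vector $\eta$. A projection subequivalent to a cyclic projection is cyclic.

**Lemma 5.1.** *Let $M\subseteq R$ be von Neumann algebras, $N=M'\cap R$ and $D=M\vee N$. Let $\varphi\ne0$ be a normal positive functional on $R$ that is invariant under conjugation by the unitaries of $M$. Then the support of $\varphi$ dominates a nonzero projection of $D$ that is cyclic in $R$.*

*Proof.* The support $s$ of $\varphi$ lies in $N$, and $Z(R)\subseteq D'\cap R\subseteq N\subseteq D$. Cutting by a central projection, we may assume that $R$ is of type III or semifinite.

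In the type III case, choose a nonzero cyclic projection $e\le s$. The projection $s$ is countably decomposable, so $z(e)s\sim e$ by (F2). Thus $z(e)s$ is the required projection.

In the semifinite case, write $\varphi=\operatorname{Tr}(h\,\cdot)$ for a faithful normal semifinite trace $\operatorname{Tr}$. By uniqueness, the density $h$ commutes with the unitaries of $M$. For small $\varepsilon>0$, the projection $q=1_{(\varepsilon,\infty)}(h)\in N$ is nonzero, has finite trace, and lies under $s$.

Choose a nonzero cyclic projection $e\le q$, and let $\Phi$ be the centre-valued trace of $qRq$. After cutting $q$ and $e$ by a central projection, we may assume $\Phi(e)\ge\kappa q$ for some $\kappa>0$. If a nonzero projection $p\in qDq$ has $\|\Phi(p)\|\le\kappa$, then $p\precsim e$ by (F3), and we are done.

Otherwise Lemma 4.1 gives a nonzero projection $p\in qDq$ with $pDp=Z(R)p$. Then
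$$pRp=(pDp)'\cap pRp=(D'\cap R)p\subseteq pDp.$$
For the middle equality, choose partial isometries $v_i\in D$ with $v_0=p$ and $v_i^*v_i\le p$, whose final projections sum to the central support of $p$ in $D$. If $x\in pRp$ commutes with $pDp$, then $\sum_iv_ixv_i^*$ lies in $D'\cap R$ and its product with $p$ is $x$.

Thus $p$ is abelian in $R$. Since $z(p)\le z(q)=z(e)$, (F1) gives $p\precsim e$. ∎

**Proposition 5.2.** *Let $\mathcal S$ be reductive and $R=W^*(\mathcal S)$. Let $M\subseteq R$ be a von Neumann subalgebra and $N=M'\cap R$. Suppose that $(M,N)$ is adapted to $\mathcal S$, that $M$ and $N$ are finite, and that there is a faithful normal conditional expectation $E:R\to M$. Then $\mathcal N:=\mathcal N(M,N)\cap R$ is selfadjoint. In particular, $\mathcal S$ is tame.*

*Proof.* Put $Z=Z(M)=M\cap N$, which is also central in $N$.

Call $T\in\mathcal N$ *reversible* if $T^*\in\mathcal N$. In that case $P_T,Q_T\in Z$. The reversible elements form a selfadjoint semigroup. It contains the unitaries of $Mz$ and of $Nz$ for every projection $z\in Z$.

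Call $T\in\mathcal N$ *pure* if there is no projection $z\in Z$ for which $Tz$ is nonzero and reversible. Let $\mathcal J$ be the set of pure elements.

*Step 1: it suffices to prove $\mathcal J=\{0\}$.* Given $T\in\mathcal N$, take a maximal orthogonal family of projections $z_i\in Z$ for which $T_i=Tz_i$ is nonzero and reversible. Then $T(1-\sum z_i)$ is pure. If it is zero, then $T=\sum T_i$ strongly.

The $T_i$ have orthogonal initial projections and orthogonal final projections $\alpha_T(z_i)$, all in $Z$. Hence, for $x\in M$ and $a\in N$,
$$T^*xT=\sum T_i^*xT_i\in M,\qquad TaT^*=\sum T_iaT_i^*\in N.$$
So $T$ is reversible.

*Step 2: $\mathcal J$ is an ideal of $\mathcal N$.* If contractions $a,b$ and a projection $p$ satisfy $abp=p$, then $bp=a^*p$. This is the equality case of the Cauchy–Schwarz inequality.

Let $V,T,W\in\mathcal N$, and suppose $u=VTWz$ is nonzero and reversible for a projection $z\in Z$. Put $p=u^*u\in Z$ and $V_1=u^*V\in\mathcal N$. Then $V_1TWp=p$, so
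$$(Wp)^*=pV_1T\in\mathcal N,\qquad (TWp)^*=pV_1\in\mathcal N.$$
Thus $Wp$ and $TWp$ are reversible. It follows that $z'=WpW^*\in Z$ and that $Tz'=(TWp)(Wp)^*$ is reversible. It is nonzero because $Tz'Wp=TWp\ne0$. So $T$ is not pure.

*Step 3: $E$ vanishes on $\mathcal J$.* Let $T\in\mathcal N$ with $a=E(T)\ne0$, and write $\alpha=\alpha_T$. By (1), $ax=\alpha(x)a$ for $x\in M$. Taking adjoints gives $xa^*=a^*\alpha(x)$, so $a^*a\in Z$.

Let $a=v|a|$ be the polar decomposition, and put $z=v^*v\in Z$. Since $M$ is finite, $vv^*=z$. Since $|a|$ is central, $vx=\alpha(x)v$ for all $x\in M$. In particular $Q_Tv=v$.

Put $w=v^*T$. Then $wx=v^*\alpha(x)T=xw$, so $w\in N$. Also $ww^*=v^*Q_Tv=z$. Since $N$ is finite and $z$ is central in $N$, $w^*w=z$.

Therefore $zTz=vw$ is isometric on $zH$. As $T$ is a contraction, $Tz=zTz=vw$, which is nonzero and reversible. So $T$ is not pure.

*Step 4: $\mathcal J=\{0\}$.* Suppose not, and let $I$ be the $\sigma$-weakly closed span of $\mathcal J$. By Step 2, $I$ is stable under left and right multiplication by $\mathcal N$, and hence by $D=M\vee N$. By Step 3, $E(I)=0$.

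The common kernel of $I$ is invariant under $\mathcal S$ and under $R'$. By reductivity it equals $(1-g)H$ for a projection $g\in Z(R)$, and $g\ne0$. Choose a normal tracial state $\rho$ on $M$ with $\rho(E(g))>0$, and put $\varphi(x)=\rho(E(gx))$. This functional vanishes on $I$, has support under $g$, and satisfies the hypothesis of Lemma 5.1.

Let $p\in D$ be the cyclic projection given by that lemma. The algebra $pRp$ has a separating vector in $pH$. By (F4), there is a nonzero $\xi\in pH\subseteq gH$ with
$$\langle x\xi,\xi\rangle=\varphi(pxp)\qquad(x\in R).$$
Since $pIp\subseteq I$, we get $\xi\perp[I\xi]$. The subspace $[I\xi]$ is $\mathcal S$-invariant, so it reduces $R$. Therefore $I\xi\subseteq R\xi\subseteq[I\xi]^\perp$, and $I\xi=0$. This contradicts $0\ne\xi\in gH$. ∎

**Proof of Theorem D.** Part (c) is Proposition 5.2 with $M=M_{\mathcal S}$.

For (a) and (b), let $\mathcal F=\{T\in\mathcal S:Q_T\text{ is finite in }R\}$. This is an ideal of $\mathcal S$. Hence $[\mathcal FH]$ and the common kernel of $\mathcal F$ are invariant under both $\mathcal S$ and $R'$. By reductivity, both are ranges of central projections of $R$. In particular, (b) reduces to (a).

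Assume (a), so that $[\mathcal FH]=H$. If $k$ is the projection onto the common kernel, then $kT=Tk=0$ for all $T\in\mathcal F$. Thus $k=0$.

Put $M=M_{\mathcal S}\vee Z(R)$ and $N=M'\cap R$. The pair $(M,L_{\mathcal S})$ is adapted, hence so is $(M,N)$. We check the remaining hypotheses of Proposition 5.2.

If $v\in M$ is an isometry and $T\in\mathcal F$, then $\alpha_T(v)$ is an isometry of the finite algebra $Q_TRQ_T$. So $\alpha_T(1-vv^*)=0$, that is, $T(1-vv^*)=0$. As $k=0$, $v$ is unitary. Thus $M$ is finite.

If $v\in N$ is an isometry, then $vQ_T$ is an isometry of $Q_TRQ_T$. So $(1-vv^*)Q_T=0$ for all $T\in\mathcal F$, and $v$ is unitary. Thus $N$ is finite.

Finally, $R$ is semifinite. Fix a faithful normal semifinite trace on it. Every finite projection $q$ of $R$ is a sum of projections $zq$ of finite trace, with $z\in Z(R)$. Hence the finite-trace projections of $M$ have supremum $1$, and the trace is semifinite on $M$. Such a subalgebra is the range of a faithful normal conditional expectation [9, Proposition V.2.36]. Proposition 5.2 now applies. ∎

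## 6. Sharpness

**Example 6.1 (finiteness is needed).** Let $R$ be any von Neumann algebra that is not finite. Its isometries form a semigroup containing all its unitaries, so this semigroup is reductive and generates $R$. The final projection of a non-unitary isometry is not central. By $(*)$, the final projections do not all commute, so the semigroup is not tame. With Theorem D this gives:

*A von Neumann algebra is finite if and only if every reductive semigroup of partial isometries generating it is tame.*

For $R=B(H)$ with $H$ infinite-dimensional, this semigroup is irreducible and has $M_{\mathcal S}'=\mathbb C$. Its adjoint semigroup has $M_{\mathcal S}=\mathbb C$. So both finiteness conditions in Corollary B(a) and (b) are needed.

**Example 6.2 (multiplicity one for $M_{\mathcal S}\vee L_{\mathcal S}$ is not enough).** Let $X=\{0,1\}^{\mathbb Z}$ carry the uniform product measure, and let $H=L^2(X)$. Let $d_k$ be multiplication by the $k$th coordinate, and let $U$ be the shift unitary, with $Ud_kU^*=d_{k+1}$. Let $h$ act as
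$$2^{-1/2}\begin{pmatrix}1&1\\1&-1\end{pmatrix}$$
on the tensor factor $L^2(\{0,1\})$ of coordinate $0$. Put
$$M=W^*(d_k:k\ge1),\qquad L=W^*(d_k:k\le0),\qquad\mathcal S=\mathcal N(M,L).$$

The semigroup $\mathcal S$ contains $U$, $Uh$, $Ud_0$ and all unitaries of $L^\infty(X)$. We have $Q_{U^kd_0}=d_k$ for $k\ge1$ and $P_{Ud_0U^k}=d_{-k}$ for $k\ge0$. Hence $M_{\mathcal S}\vee L_{\mathcal S}=L^\infty(X)$ is maximal abelian.

An invariant subspace has the form $L^2(Y)$ with $Y$ invariant under the shift. By ergodicity, $\mathcal S$ is irreducible. However, $\langle\mathcal S\cup\mathcal S^*\rangle$ contains $d_0hd_0$, which has norm $2^{-1/2}$. So $\mathcal S$ is not tame.

Thus $M_{\mathcal S}$ cannot simply be replaced by $M_{\mathcal S}\vee L_{\mathcal S}$ in the theorem of [1], even for irreducible semigroups.

**Example 6.3 (reductivity in Theorem D).** Let $R=\big(\overline{\bigotimes}_{\mathbb Z}M_2(\mathbb C)\big)\rtimes\mathbb Z$ be the $\mathrm{II}_1$ factor of the tracial Bernoulli shift, with shift unitary $U$. Let $M$ and $L$ be generated by the tensor factors with $k\ge1$ and $k\le0$ respectively, and put $\mathcal S=\mathcal N(M,L)\cap R$.

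This semigroup contains $Uv$ for every partial isometry $v$ in the zeroth factor. As in Example 6.2, it is not tame. Its unitaries generate $R$. In a finite algebra, a projection whose range is invariant under a unitary commutes with that unitary. So the only projections of $R$ with $\mathcal S$-invariant range are $0$ and $1$. Reductivity in Theorem D therefore cannot be tested only on the projections of $W^*(\mathcal S)$.
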